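```latex
\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\mod{\operatorname{\mathsf{mod}}}
\def\add{\operatorname{\mathsf{add}}}
\def\Ab{\mathsf{Ab}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\A}{\mathcal{A}}\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}\newcommand{\hQ}{\widehat{Q}}
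\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\title[The universal $t$-structure of a cohomological functor]
{Localization with respect to ideals and the universal $t$-structure of a cohomological functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which cohomological functors on a triangulated category $\C$ come from $t$-structures.
If a cohomological functor has no operations of positive degree, then its universal abelian category is the heart of a bounded $t$-structure on a triangulated category $\hC$ whose extended hearts are quotients of $\C$. This condition is also necessary.
For a bounded functor, $\hC$ is the target of a universal triangle functor from $\C$.
For strongly generated categories such as $\mathsf{D}^{b}(\operatorname{coh}X)$, this leads to a classification of the bounded $t$-structures in terms of ideals.
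No enhancement is assumed.
The main tool is an extension of Ogawa's extriangulated localization from extension-closed subcategories to all idempotent saturated ideals.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A $t$-structure on a triangulated category yields an abelian category and a cohomological functor with values in it \cite{BBD}.
So do cluster tilting subcategories \cite{KZ}, rigid objects \cite{BM} and cotorsion pairs \cite{Nak,AN}.
Ogawa \cite{Oga} explained these constructions, together with the Verdier quotient, as instances of one extriangulated localization in the sense of \cite{NP,NOS}, taken at an extension-closed subcategory.
It is natural to ask what distinguishes the cohomology of a $t$-structure from the other cohomological functors, and whether a $t$-structure can be produced from the functor alone.
In this article we answer both questions for an arbitrary essentially small triangulated category $\C$.

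The morphisms killed by a cohomological functor form a \emph{saturated} ideal $I$.
Among the cohomological functors which annihilate $I$ there is a universal one, $H_I\colon\C\to\A_I$, where $\A_I$ is a Serre quotient of Freyd's category $\mod\C$.
This is the construction which also underlies Nori's abelian categories \cite{BVP}.
An \emph{operation of degree $n$} for $I$ is a natural transformation $E\to E'\circ[n]$, where $E,E'\colon\C\to\Ab$ are cohomological functors annihilating $I$.
We call $I$ \emph{connective} if all operations of positive degree vanish.
If $I$ is the annihilator of a linear cohomological functor $H$ with finite-dimensional values, this just says that there is no nonzero $H\to H\circ[n]$ with $n>0$ (Example~\ref{ex_Nori}).
We call $I$ \emph{bounded} if, for each object $X$, we have $H_I(X[n])=0$ for $|n|\gg0$.

For a $t$-structure on $\T$ and a finite interval $w=[a,b]$ of integers, $\T^w=\T^{\geq a}\cap\T^{\leq b}$ is the \emph{extended heart}.
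By a \emph{quotient functor} we mean a functor admitting Krause's calculus of fractions, in which the denominators become retractions (Definition~\ref{def_quot}).
Our main result is the following.

\begin{mainthm}[Theorems~\ref{thm_t}, \ref{thm_univ}]\label{A}
For a saturated ideal $I$ of $\C$, the following are equivalent.
\begin{enumerate}
\item[(i)] $I$ is connective.
\item[(ii)] There are a triangulated category $\hC$, a bounded $t$-structure on it with heart $\A_I$, and for each $w$ a quotient functor $Q_w\colon\C\to\hC^w$ such that $H^n\circ Q_w\cong H_I\circ[n]$ for $n\in w$.
\end{enumerate}
If $I$ is connective and bounded, then the functors $Q_w$ that we construct are the truncations of a triangle functor $\hQ\colon\C\to\hC$.
It is universal among the triangle functors $F$ from $\C$ to categories with a bounded $t$-structure such that $H^0\circ F$ annihilates $I$.
\end{mainthm}

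In general $\hC$ has more objects than $\C$; for instance, it is $\mathsf{D}^b(\mod R)$ for the usual cohomology of perfect complexes over a coherent ring $R$.
For strongly generated categories no new objects are needed, apart from direct summands.

\begin{mainthm}[Theorem~\ref{thm_strong}]\label{B}
Let $\C$ have a strong generator $P$ with $\C(P,P[n])=0$ for $n\ll0$.
Then $\hQ$ is a quotient functor for each bounded connective saturated ideal $I$.
If $\C$ is idempotent complete, then taking the annihilator of $H^0$ gives a bijection from the bounded $t$-structures on $\C$ to the bounded connective saturated ideals $I$ satisfying
\[
\bigcap_{n\geq0}I[n]\,I[n-1]\cdots I[-n]=0 .
\]
\end{mainthm}

The hypothesis holds for $\mathsf{D}^b(\operatorname{coh}X)$ whenever $X$ is separated and of finite type over a perfect field \cite{Rou}.

We build $\hC$ as the union of its extended hearts, and obtain each of them by localizing $\C$ at a product of shifts of $I$.
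Such a product is not stable under the shift, and it need not be generated by objects.
The following extension of \cite{Oga} provides the required localizations.

\begin{mainthm}[Theorems~\ref{thm_loc}, \ref{thm_tri}, \ref{thm_ab}]\label{C}
Let $I$ be an idempotent saturated ideal.
Then $I$ defines a relative extriangulated structure $\E_I$ on $\C$, and the category $\widetilde{\C}_I=\add H_I(\C)\subseteq\A_I$ has a natural extriangulated structure.
The functor $(\C,\E_I)\to\widetilde{\C}_I$ is the universal exact functor to an idempotent complete extriangulated category which annihilates $I$.
Its target is triangulated if and only if $I[1]=I$.
Moreover, any saturated ideal without nonzero operations of degree one is idempotent and satisfies $\widetilde{\C}_I=\A_I$.
\end{mainthm}

If $I=[\N]$ consists of the morphisms factoring through an extension-closed subcategory $\N$, then $\widetilde{\C}_I$ is the idempotent completion of Ogawa's localization. The results fit together as follows.
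\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
saturated ideal $I$ & case $I=[\N]$ & $\widetilde{\C}_I$\\ \hline
idempotent & extension-closed & extriangulated\\
idempotent, $I[1]=I$ & thick & triangulated\\
no operations of degree $1$ & $\add(\N*\N[1])=\C$ & abelian\\
connective & $\add(\N*\N[n])=\C$ for all $n\geq1$ & heart of $\hC$\\ \hline
\end{tabular}
\end{center}

Quotients by shift-invariant ideals are due to Krause \cite{Kra1}.
He proved that a flat epimorphic quotient with shift-invariant annihilator and split idempotents is triangulated, and he characterized the ideals which occur when $\C$ is the category of compact objects of a compactly generated category.
The shift-invariant case of Theorem~\ref{C} can also be deduced from \cite[Thm.~5.1]{Kra1} and our Lemma~\ref{lem_den}.
The idea of using direct summands of images of triangles is taken from there and from \cite{BS}.
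Inside a compactly generated category, Saor\'in and \v{S}\v{t}ov\'i\v{c}ek related suspended ideals to $t$-structures with definable coaisle \cite{SS}.
For dg categories with a dg fibre functor, $t$-structures are studied through comodules in \cite{Pri}.
Krause and Keller \cite{Kra2} and Neeman \cite{Nee} obtained $\mathsf{D}^b(\mod R)$ from perfect complexes by adjoining colimits of Cauchy sequences.
Neeman's construction needs no enhancement, and it starts from a metric given by subcategories, whereas ours starts from a cohomological functor.
Finally, Mochizuki, Nakaoka and Ogawa realized the extended hearts of $n$-cotorsion pairs as extriangulated localizations \cite{MNO}.
We go in the opposite direction and assemble a triangulated category from localizations.

Section~1 collects the preliminaries.
Section~2 constructs the localization at an idempotent ideal, and Sections~3 and~4 treat its triangulated and abelian cases.
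Theorems~\ref{A} and~\ref{B} are proved in Section~5, which ends with examples.

\subsection*{Notation and convention}
Categories and functors are additive, and triangulated categories are essentially small.
A triangle $(f,g,h)$ means a distinguished triangle $A\xto{f}B\xto{g}C\xto{h}A[1]$.
For ideals $\fp,\fq$, the ideal $\fp\fq$ consists of the composites $p\circ q$ with $p\in\fp$ and $q\in\fq$.
We write $\Ann F$ for the ideal of morphisms killed by $F$, and $\add$ for the closure under finite direct sums and direct summands.

\section{Preliminary}

\subsection{Saturated ideals}
The category $\mod\C$ of finitely presented functors $\C^{\op}\to\Ab$ is abelian, and the Yoneda functor is the universal cohomological functor on $\C$.
Each object of $\mod\C$ is the image of a morphism between representable functors, and $(\mod\C)^{\op}\simeq\mod(\C^{\op})$.

An ideal $I$ is \emph{saturated} if, for each triangle $(f,g,h)$ and each $\varphi\colon B\to V$, the conditions $\varphi f\in I$ and $g\in I$ imply $\varphi\in I$.
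The saturated ideals are exactly the annihilators of cohomological functors \cite[Lem.~8.4]{Kra1}.
For such $I$, the modules $\Im\C(-,f)$ with $f\in I$ form a Serre subcategory $\mathcal S_I$.
We put $\A_I=\mod\C/\mathcal S_I$.
The canonical cohomological functor $H_I\colon\C\to\A_I$ has annihilator $I$.

A morphism is \emph{$I$-epic} (\emph{$I$-monic}) if its image under $H_I$ is epic (monic).
In a triangle $(f,g,h)$, the morphism $g$ is $I$-epic if and only if $h\in I$, and $f$ is $I$-monic if and only if $h\in I[1]$.
Thus $I$-epic morphisms are stable under composition and homotopy pullback, and dually.

\begin{lemma}\label{lem_frac}
For each $\alpha\colon H_IX\to H_IY$ there are an $I$-epic $t\colon X'\to X$ and a morphism $v\colon X'\to Y$ with $\alpha\circ H_It=H_Iv$. The dual statement also holds.
\end{lemma}
\begin{proof}
Represent $\alpha$ by a morphism $M\to\C(-,Y)/M'$, where $M\subseteq\C(-,X)$ and both $\C(-,X)/M$ and $M'$ lie in $\mathcal S_I$.
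Choose an epimorphism $\C(-,X')\to M$ and lift the composite to $\C(-,Y)$.
\end{proof}

\begin{lemma}\label{lem_prod}
If $\fp$ and $\fq$ are saturated, then so is $\fp\fq$.
\end{lemma}
\begin{proof}
Take a triangle $(f,g,h)$ and $\varphi\colon B\to V$ with $\varphi f=pq$ and $g=p'q'$.
Here $q\colon A\to A_1$ and $q'\colon B\to C_1$ lie in $\fq$, and $p,p'\in\fp$.
Pulling back along $p'$ gives a triangle $A\xto{f'}B'\xto{g'}C_1\xto{hp'}A[1]$ and a morphism $\pi\colon B'\to B$.
The weak pullback property gives $\sigma\colon B\to B'$ with $\pi\sigma=1$ and $g'\sigma=q'$.
Pushing out along $q$ gives a triangle $A_1\xto{f''}B''\to C_1\to A_1[1]$ and a morphism $\beta\colon B'\to B''$.
The weak pushout property gives $\psi\colon B''\to V$ with $\psi\beta=\varphi\pi$ and $\psi f''=p$.
Then $\varphi=\psi\circ\beta\sigma$.

The image of $H_\fq\sigma$ lies in $\Ker H_\fq g'=\Im H_\fq f'$, which is killed by $H_\fq\beta$. So $\beta\sigma\in\fq$.
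Since $g'$ is $\fp$-epic, $H_\fp B''$ is the sum of the images of $H_\fp\beta$ and $H_\fp f''$.
As $\varphi\in\fp$ by saturation, $H_\fp\psi$ kills both. So $\psi\in\fp$.
\end{proof}

\begin{remark}\label{rem_N}
The first paragraph of the proof shows that if $\varphi f$ factors through $A_1$ and $g$ through $C_1$, then $\varphi$ factors through an object of $A_1*C_1$.
Hence $[\N]$ is an idempotent saturated ideal whenever $\N$ is extension-closed.
\end{remark}

\begin{definition}\label{def_quot}
A functor $F\colon\C\to\D$ is a \emph{quotient functor} if, for each $\alpha\colon M\to FY$ in $\D$, there are $v\colon X\to Y$ in $\C$ and a retraction $\pi\colon FX\to M$ with $\alpha\pi=Fv$.
\end{definition}

Equivalently, each object of $\D$ is a direct summand of some $FX$, and each $\alpha\colon FX\to FY$ satisfies $\alpha\circ Ft=Fv$ for some $t,v$ with $Ft$ a retraction.
(To obtain $t$ and $v$, apply the definition to $\binom{1}{\alpha}\colon FX\to F(X\oplus Y)$.)
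It follows that, for functors $\Phi,\Phi'$ on $\D$, a natural transformation $\Phi F\to\Phi'F$ extends uniquely to $\Phi\to\Phi'$.
For triangle functors, this is Krause's notion of a cohomological quotient functor \cite[Thm.~4.4]{Kra1}.

\subsection{Extriangulated categories}
Let $\D$ be a category and $\mathbb F\colon\D^{\op}\times\D\to\Ab$ a biadditive functor.
A \emph{candidate} is a pair $\langle X\xto{f}Y\xto{g}Z,\xi\rangle$ with $\xi\in\mathbb F(Z,X)$.
A morphism of candidates is a morphism $(a,b,c)$ of sequences with $a_*\xi=c^*\xi'$.
We call a candidate \emph{exact} if the sequence
\[
\D(-,X)\to\D(-,Y)\to\D(-,Z)\to\mathbb F(-,X)\to\mathbb F(-,Y)
\]
and its dual are exact.

Extriangulated categories are the same as $1$-exangulated categories \cite[Prop.~4.3]{HLN}.
Therefore a class of exact candidates, closed under isomorphisms and called distinguished, defines an extriangulated structure provided that it satisfies the following conditions and their duals.
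\begin{itemize}
\item[(R)] Each $\xi$ occurs in a distinguished candidate, unique up to an isomorphism $(1,b,1)$. Each morphism of extensions lifts to a morphism of distinguished candidates. The candidate $\langle X\xto{1}X\to0,0\rangle$ is distinguished.
\item[(EA1)] Deflations, that is, second morphisms of distinguished candidates, are closed under composition.
\item[(EA2)] Let $\langle A\xto{f}B\xto{g}D,\rho\rangle$ be distinguished and let $c\colon C\to D$. There are a distinguished $\langle A\xto{f'}U\xto{g'}C,c^*\rho\rangle$ and $b\colon U\to B$ with $bf'=f$ such that
$\langle U\xto{\binom{-g'}{b}}C\oplus B\xto{(c\ g)}D,f'_*\rho\rangle$ is distinguished.
\end{itemize}

A subfunctor of $\mathbb F$ is \emph{closed} if it defines a relative extriangulated structure. This holds if and only if its deflations, or equivalently its inflations, are closed under composition \cite[Prop.~3.16]{HLN}.
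If $[1]$ is an autoequivalence, then the extriangulated structures with $\mathbb F=\D(-,-[1])$ are exactly the triangulations \cite[Prop.~3.22]{NP}.
We put $\E=\C(-,-[1])$.
Exact functors $(F,\phi)$ and their natural transformations are as in \cite[Def.~2.11]{NOS}.

\section{Localization with respect to idempotent ideals}
In this section $I$ is an idempotent saturated ideal. We put
\[
J=I[1],\qquad K=JI,\qquad G=H_K,\qquad \D=\widetilde{\C}_I=\add H_I(\C)\subseteq\A_I ,
\]
where $K$ is saturated by Lemma~\ref{lem_prod}.
We write $Q\colon\C\to\D$ for the functor induced by $H_I$.
All the constructions below are self-dual.

\subsection{A relative structure}
Let $\E_I(C,A)$ be the group of morphisms $h\colon C\to A[1]$ such that $hI\subseteq J$ and $Jh\subseteq I$.
Since $I$ and $J$ are idempotent, this is equivalent to $hI\subseteq K$ and $Jh\subseteq K$.

If $(s,t,h)$ is a triangle with $h\in K$, we call $s$ a \emph{left denominator} and $t$ a \emph{right denominator}.
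The right denominators are the $K$-epic morphisms.
To \emph{refine} a right denominator is to precompose it with another one.
Two right denominators with the same target have a common refinement, and each morphism in $K$ vanishes after precomposition with a right denominator.

\begin{lemma}\label{lem_den}
\begin{enumerate}
\item $Q$ sends each triangle $(f,g,h)$ with $h\in K$ to a split exact sequence $QA\to QB\to QC$.
\item For each $\alpha\colon QX\to QY$ there are a right denominator $t$ and a left denominator $s$ such that $\alpha\circ Qt$ and $Qs\circ\alpha$ are images of morphisms of $\C$.
\end{enumerate}
In particular, $Q$ is a quotient functor.
\end{lemma}
\begin{proof}
(1) The sequence is short exact in $\A_I$, because $h\in I\cap J$.
Write $h=ji$ with $i\in I$ and $j\in J$. Choose a morphism of triangles $(1,b,i)\colon(f,g,h)\to(f_1,g_1,j)$.
Then $Qf_1$ is a kernel of $Qg_1$, and $Q(g_1b)=0$.
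Thus $Qb=Qf_1\circ r$ for some $r$, and $r\circ Qf=1$.

(2) Take $t$ and $v$ as in Lemma~\ref{lem_frac}, and a triangle $(k,t,h)$.
Then $h\in I$ and $vk\in I$. Write $vk=i_1i_2$ with $i_1,i_2\in I$.
Pushing out along $i_2$ gives a triangle $(k_1,t_1,i_2[1]h)$, a morphism $b$ with $t_1b=t$, and a morphism $v_1$ with $v_1b=v$ and $v_1k_1=i_1$.
Now $t_1$ is a right denominator.
The morphisms $\alpha\circ Qt_1$ and $Qv_1$ agree after composition with $Qb$ and with $Qk_1$, which are jointly epic. So they are equal.
The assertion about $s$ is dual.
\end{proof}

\begin{lemma}\label{lem_weak}
If $(f,g,h)$ is a triangle with $hI\subseteq J$, then $Qf$ is a weak kernel of $Qg$ in $\D$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_den}, it suffices to treat morphisms $Qu$ with $gu\in I$.
Write $gu=i_1i_2$ with $i_1,i_2\in I$.
Pulling back along $i_1$ gives a triangle $(f_1,g_1,hi_1)$ and morphisms $b,u_1$ with $bf_1=f$, $bu_1=u$ and $g_1u_1=i_2$.
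As $hi_1\in J$, the morphism $Qf_1$ is a kernel of $Qg_1$.
Hence $Qu_1$ factors through $Qf_1$, and $Qu$ factors through $Qf$.
\end{proof}

\begin{proposition}
$\E_I$ is a closed subfunctor of $\E$.
\end{proposition}
\begin{proof}
By duality, it is enough to show that the subfunctor defined by $hI\subseteq J$ is closed.
We claim that a triangle $(f,g,h)$ satisfies $hI\subseteq J$ if and only if the following holds:
for each $x\in I$ with target $C$, there are a right denominator $t$ and $x'\in I$ with $xt=gx'$.
This property of $g$ is stable under composition, so the claim suffices.

If $xt=gx'$, then $hxt=0$, and hence $hx\in K\subseteq J$.
Conversely, suppose $hI\subseteq J$. Then $hx\in K$, so $xt=gy$ for some right denominator $t$ and some $y$.
Lemma~\ref{lem_weak} gives $Qy=Qf\circ\alpha$ for some $\alpha$.
After refining $t$ we have $\alpha=Qa$, and we take $x'=y-fa$.
\end{proof}

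\subsection{A construction of extension groups}
For $A,C\in\C$, we define
\[
\tE(QC,QA)=\{\xi\colon GC\to G(A[1])\mid \xi\circ Gx=0 \text{ for } x\in I,\ Gy\circ\xi=0\text{ for } y\in J\}.
\]
There is a homomorphism $\mu\colon\E_I(C,A)\to\tE(QC,QA)$, $h\mapsto Gh$, whose kernel is $K(C,A[1])$.

\begin{lemma}\label{lem_bif}
These groups extend to a biadditive functor $\tE\colon\D^{\op}\times\D\to\Ab$ for which $\mu$ is natural. The actions of morphisms between objects of $Q(\C)$ are characterized by
\begin{equation}\label{eq_act}
\begin{aligned}
\alpha^*\xi\circ Gx&=\xi\circ Gv &&\text{whenever }\alpha\circ Qx=Qv,\\
G(y[1])\circ\beta_*\xi&=G(u[1])\circ\xi &&\text{whenever }Qy\circ\beta=Qu .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Choose a right denominator $t$ with $\alpha\circ Qt=Qv_0$, and a triangle $(k,t,h)$.
Then $Gt$ is a cokernel of $Gk$, and $v_0k\in I$.
So there is a unique morphism $\alpha^*\xi$ with $\alpha^*\xi\circ Gt=\xi\circ Gv_0$.
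Suppose that $\alpha\circ Qx=Qv$, and choose a homotopy pullback $xt'=tx'$.
Then $v_0x'-vt'\in I$, and therefore
\[
\alpha^*\xi\circ G(xt')=\xi\circ G(v_0x')=\xi\circ G(vt').
\]
Since $Gt'$ is epic, \eqref{eq_act} follows.
Taking $v=0$ shows that $\alpha^*\xi$ kills $I$, and it is clearly killed by $J$.

Additivity in $\alpha$ and the identity $\alpha'^*\alpha^*=(\alpha\alpha')^*$ follow from \eqref{eq_act}, by composing with a sufficiently refined right denominator.
The construction of $\beta_*$ is dual.
The two actions commute: composing either $\alpha^*\beta_*\xi$ or $\beta_*\alpha^*\xi$ with denominators on both sides gives $G(u[1])\circ\xi\circ Gv_0$.
Finally, a biadditive functor extends to direct summands.
\end{proof}

For a triangle $\Delta=(f,g,h)$ with $h\in\E_I$, let $Q\Delta$ be the candidate $\langle QA\to QB\to QC,\mu(h)\rangle$.

\begin{lemma}\label{lem_three}
\begin{enumerate}
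\item For each $\xi\in\tE(QC,QA)$ there are a right denominator $t$ and a left denominator $s$ such that $(Qt)^*\xi$ and $(Qs)_*\xi$ lie in the image of $\mu$.
\item Each $Q\Delta$ is exact.
\item Each morphism of extensions $(a,c)\colon\mu(h)\to\mu(h')$ lifts to a morphism $Q\Delta\to Q\Delta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lemma~\ref{lem_frac}, applied to $K$, gives $\xi\circ Gt=Gh$.
The conditions on $\xi$ say that $hI\subseteq K$ and $Jh\subseteq K$. The other assertion is dual.

(2) Exactness at $\D(-,QB)$ is Lemma~\ref{lem_weak}.
For the other two terms we may precompose with right denominators, since $Q$ sends them to retractions. So we need only consider elements coming from $\C$.
If $x\colon X\to C$ satisfies $hx\in K$, then $hxt=0$ for some right denominator $t$, and $xt$ factors through $g$.
If $h_1\in\E_I(X,A)$ satisfies $f[1]h_1\in K$, then likewise $h_1t$ factors through $h$.
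The second sequence is treated dually.

(3) Choose denominators $s\colon A'\to A''$ and $t\colon C''\to C$ with $Qs\circ a=Qa_0$ and $c\circ Qt=Qc_0$.
Then $a_0[1]ht-s[1]h'c_0\in K$, and we refine $t$ so that this difference is zero.
Let $\Delta_t=(f_t,g_t,ht)$, with middle term $B_t$, be the homotopy pullback of $\Delta$ along $t$.
Let $\Delta'_s$ be the homotopy pushout of $\Delta'$ along $s$.
There is a morphism of triangles $(a_0,b_0,c_0)\colon\Delta_t\to\Delta'_s$.

The third morphism of the triangle $B_t\to C''\oplus B\to C\to B_t[1]$ vanishes on $t$, so it lies in $K$.
By Lemma~\ref{lem_den}, $QB_t$ is thus the genuine pullback of $Qt$ and $Qg$.
Hence a section $\sigma$ of $Qt$ extends to a morphism of sequences $(1,\sigma',\sigma)\colon Q\Delta\to Q\Delta_t$.
Dually, a retraction $r$ of $Qs$ extends to a morphism of sequences $(r,r',1)\colon Q\Delta'_s\to Q\Delta'$.
The composite of the three morphisms has the end components $r\circ Qa_0=a$ and $Qc_0\circ\sigma=c$.
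\end{proof}

\subsection{A construction of exact functors}
We call a candidate in $\D$ \emph{distinguished} if it is isomorphic to a direct summand of some $Q\Delta$.

\begin{theorem}\label{thm_loc}
The distinguished candidates define an extriangulated structure on $(\D,\tE)$, and $(Q,\mu)\colon(\C,\E_I)\to(\D,\tE)$ is exact.
For each idempotent complete extriangulated category $(\mathcal E,\mathbb F)$, composition with $(Q,\mu)$ is an equivalence from the category of exact functors $\D\to\mathcal E$ to the category of exact functors $(\C,\E_I)\to\mathcal E$ which annihilate $I$.
\end{theorem}
\begin{proof}
Distinguished candidates are exact, and they are closed under finite direct sums.
The dual of each step below is proved in the same way.

\emph{Step 1. Morphisms of distinguished candidates.}
By Lemma~\ref{lem_three}(3), any morphism of extensions $(a,c)$ lifts.
A pair $(b,c)$ with $g'b=cg$ also extends to a morphism.
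Indeed, $g^*c^*\xi'=0$, so $c^*\xi'=a'_*\xi$ for some $a'$.
Lift $(a',c)$ to $(a',b',c)$ and write $b-b'=f'x$. Then $(a'+xf,b,c)$ is a morphism.

An endomorphism of an exact candidate with two zero components has square zero.
For $(0,n,0)$, this is because $n$ factors through $g$ and $gn=0$.
For $(n,0,0)$, it is because $n$ factors through $f$ and $fn=0$.
We obtain two consequences.
A morphism of distinguished candidates with two invertible components is invertible.
Also, two compatible idempotent components extend to an idempotent endomorphism: if $e$ is any extension, take $3e^2-2e^3$.
In particular, a direct summand of a deflation is a deflation.

\emph{Step 2. Condition \textup{(R)}.}
Let $\xi$ be an extension.
After adding complements to its end terms, we apply Lemma~\ref{lem_three}(1).
Since $Qt$ is a retraction, we find $h\in\E_I$ with
\begin{equation}\label{eq_zero}
\mu(h)\cong\xi\oplus0 .
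\end{equation}
By Step~1, this decomposition extends to the candidate $Q\Delta$ of $h$.
So $\xi$ occurs in a distinguished candidate. The rest of (R) is clear from Step~1.

\emph{Step 3. Condition \textup{(EA1)}.}
Let $Y_2\xto{g_2}Y_1\xto{g_1}Z$ be deflations.
We have $g_1\oplus g'\cong Qp$ for some $g'\colon Y'\to Z'$ and some $\E_I$-deflation $p\colon B\to C$.
Then $g_2\oplus1_{Y'}$ is a deflation onto $QB$. Let $\xi$ be its extension.
Using a left denominator, we find $h\in\E_I(B,A)$ such that $\mu(h)$ is the pushout of $\xi$ along a section.
By (R), the deflation $p'$ of $h$ has $Qp'\cong(g_2\oplus1_{Y'}\ \ 0)$ over $QB$.
Thus $g_1g_2$ is a direct summand of the deflation $Q(pp')$.

\emph{Step 4. Condition \textup{(EA2)}.}
Give the data in (EA2) the index $1$.
Add complements, and apply Lemma~\ref{lem_three}(1) to $\rho_1$.
Then apply Lemma~\ref{lem_den} to the composite of $c_1$ with a section of the denominator just chosen.
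This gives data with index $2$ such that the pair $(c_1\oplus c_2,\rho_1\oplus\rho_2)$ is isomorphic to one coming from $(\C,\E_I)$.
So (EA2) holds for the direct sum.
In particular, each $(c_i\ g_i)$ is a deflation, and we choose distinguished candidates
\[
\Big\langle U_i\xto{\binom{-g'_i}{b_i}}C_i\oplus B_i\xto{(c_i\ g_i)}D_i,\ \eta_i\Big\rangle\qquad(i=1,2).
\]
By Step~1, a distinguished candidate is determined up to isomorphism by its deflation.
Hence (EA2) for the sum yields $f'=(f'_{ij})\colon A_1\oplus A_2\to U_1\oplus U_2$ with
\[
(b_1\oplus b_2)f'=f_1\oplus f_2,\qquad f'_*(\rho_1\oplus\rho_2)=\eta_1\oplus\eta_2,
\]
such that $(f',g'_1\oplus g'_2)$ realizes $c_1^*\rho_1\oplus c_2^*\rho_2$.
It remains to prove that $(f'_{11},g'_1)$ realizes $c_1^*\rho_1$.
We use the following observation.
\begin{itemize}
\item[$(*)$] If $z\colon U_i\to W$ satisfies $z_*\eta_i=0$, then $zf'_{ij}=0$ for $j\neq i$.
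\end{itemize}
Indeed, $z$ factors through $\binom{-g'_i}{b_i}$, which kills $f'_{ij}$.

Let $A_i\xto{x_i}E_i\xto{y_i}C_i$ realize $c_i^*\rho_i$.
There is an isomorphism $\varphi\colon E_1\oplus E_2\to U_1\oplus U_2$ with $\varphi(x_1\oplus x_2)=f'$ and $(g'_1\oplus g'_2)\varphi=y_1\oplus y_2$. Let $\psi$ be its inverse.
It suffices to show that $\varphi_{11}$ is invertible.
We have $\psi_{11}\varphi_{11}=1-n$, where $n=\psi_{12}\varphi_{21}$.
Here $y_1n=0$, because $y_1\psi_{12}=0$.
Moreover,
\[
\psi_*(\eta_1\oplus\eta_2)=(x_1\oplus x_2)_*(\rho_1\oplus\rho_2)
\]
is diagonal, so $(\psi_{12})_*\eta_2=0$.
By $(*)$ we get $nx_1=\psi_{12}f'_{21}=0$.
Thus $n^2=0$, and $\varphi_{11}$ is a section.

Now suppose $z\varphi_{11}=0$.
Then $zf'_{11}=0$, so $z_*\eta_1=0$, and $(*)$ gives $zf'_{12}=0$.
Hence $(z\ 0)f'=0$, and $z=z'g'_1$ for some $z'$.
We obtain $z'y_1=z\varphi_{11}=0$ and $z=z'y_1\psi_{11}=0$.
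So $\varphi_{11}$ is epic, and therefore invertible.

\emph{Step 5. Universality.}
Let $(F,\phi)$ be an exact functor which annihilates $I$.
Since $K=KI$, we have $\phi(K)=0$.
So $F$ sends the triangles of Lemma~\ref{lem_den}(1) to split exact sequences.
The construction in Lemma~\ref{lem_bif} now gives unique $\widetilde F\alpha$ and $\widetilde\phi(\xi)$ such that
\begin{align*}
\widetilde F\alpha\circ Fx&=Fv&&\text{whenever }\alpha\circ Qx=Qv,\\
(Fx)^*\widetilde\phi(\xi)&=\phi(h)&&\text{whenever }(Qx)^*\xi=\mu(h).
\end{align*}
Composing with denominators shows that $\widetilde F$ is a functor and that $\widetilde\phi$ is natural in both variables. Both extend to direct summands.

A direct summand of a distinguished candidate in $\mathcal E$ is distinguished.
Indeed, it is exact, it has morphisms of the form $(1,b,1)$ to and from the realization of its extension, and these are invertible by the square-zero argument of Step~1.
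Hence $(\widetilde F,\widetilde\phi)$ is exact.
Natural transformations extend uniquely because $Q$ is a quotient functor.
By Lemma~\ref{lem_three}(1), the extensions are compatible with $\widetilde\phi$.
\end{proof}

\begin{remark}
Let $I=[\N]$, where $\N$ is closed under extensions and direct summands.
The two conditions defining $\E_I$ are then the conditions (Lex) and (Rex) of \cite{Oga}.
The idempotent completion of an extriangulated category is extriangulated and has the expected universal property \cite{KMS}.
Comparing universal properties shows that $\widetilde{\C}_I$ is the idempotent completion of Ogawa's $\widetilde{\C}_\N$.
\end{remark}

\section{Triangulated localizations}
We keep the notation of Section~2.

\begin{theorem}\label{thm_tri}
The extriangulated category $\widetilde{\C}_I$ corresponds to a triangulated category if and only if $I[1]=I$.
In this case $Q$ is a cohomological quotient functor with annihilator $I$.
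\end{theorem}
\begin{proof}
Suppose $I=J$. Then $K=I$ and $\E_I=\E$. The shift descends to $\D$, and $\tE=\D(-,-[1])$.
So $\D$ is triangulated, and $Q$ is a triangle functor and a quotient functor.

Conversely, suppose that $\D$ is triangulated, and let $y\colon Y\to C$ lie in $J$.
The morphism $0\to QC$ is a deflation. Its extension $\xi$ is a pushout of some $\mu(h)$, by Lemma~\ref{lem_three}(1).
Since $hy\in J$, the inflation of $\mu(hy)$ is monic, and so it splits.
Thus $(Qy)^*\xi=0$, which means that $Qy$ factors through $0$.
Hence $J\subseteq I$. The other inclusion is dual.
\end{proof}

\section{Abelian localizations}
We first translate the vanishing of operations into the existence of triangles.

\begin{definition}
For saturated ideals $\fp$ and $\fq$, we write $\fp\prec\fq$ if each object $C$ lies in a triangle $X\xto{i}C\xto{j}Y\to X[1]$ with $i\in\fq$ and $j\in\fp$.
\end{definition}

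Equivalently, each $C$ is the target of a $\fp$-epic morphism in $\fq$. Equivalently again, each $C$ is the source of a $\fq$-monic morphism in $\fp$.
By composing such morphisms, we see that $\prec$ is preserved by products on either side:
$\fp\prec\fq$ and $\fp\prec\fq'$ imply $\fp\prec\fq\fq'$, and dually.

\begin{proposition}\label{prop_op}
We have $\fp\prec\fq$ if and only if every natural transformation $E\to E'$ is zero, for all cohomological functors $E,E'\colon\C\to\Ab$ annihilating $\fp$ and $\fq$, respectively.
In particular, the operations of degree $n$ for $I$ vanish if and only if $I[n]\prec I$.
\end{proposition}
\begin{proof}
Given a triangle as in the definition, $Ei$ is surjective and $E'i=0$. So any natural transformation vanishes at $C$.

For the converse, let $\mathfrak a$ be a saturated ideal and $M\colon\C\to\Ab$ a functor.
Call an element of $M$ \emph{$\mathfrak a$-torsion} if it is killed by an $\mathfrak a$-monic morphism.
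These morphisms are stable under composition and homotopy pushout. So the torsion elements form a subfunctor with torsion-free quotient.
The injective hull $E$ of a torsion-free functor is torsion-free, and it is cohomological because it is injective.
It annihilates $\mathfrak a$: in a triangle $(f,g,h)$ with $f\in\mathfrak a$, the $\mathfrak a$-monic morphism $g$ kills $\Im Ef$.

Now $M=\C(C,-)/\fp(C,-)$ is $\fp$-torsion-free.
Let $E$ be its injective hull, and let $E'$ be the injective hull of its $\fq$-torsion-free quotient.
The morphism $M\to E'$ extends to $E$, so it is zero by hypothesis.
Thus the class of $1_C$ is $\fq$-torsion. In other words, $C$ is the source of a $\fq$-monic morphism in $\fp$.
\end{proof}

\begin{lemma}\label{lem_fact}
Suppose $\fp[1]\prec\fq$. Then each morphism $f$ factors as $f=bf_1$, with $\Ker H_\fp f_1=\Ker H_\fp f$ and $\Im H_\fq b=\Im H_\fq f$.
In particular, $\fp\cap\fq=\fq\fp$.
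\end{lemma}
\begin{proof}
Take a triangle $(f,g,h)$ and a $\fp[1]$-epic morphism $i\colon X\to C$ in $\fq$.
Pulling back along $i$ gives a triangle $(f_1,g_1,hi)$ and a morphism $b$ with $bf_1=f$ and $gb=ig_1$.
The images agree because $gb\in\fq$.
The kernels are the images under $H_\fp$ of $(hi)[-1]$ and $h[-1]$. They agree because $i[-1]$ is $\fp$-epic.
\end{proof}

\begin{theorem}\label{thm_ab}
If a saturated ideal $I$ has no nonzero operations of degree one, then $I$ is idempotent and $\widetilde{\C}_I=\A_I$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem_fact} applies with $\fp=\fq=I$, and it gives $I=I^2$.
Each object of $\A_I$ has the form $M=\Im H_If$. Write $f=bf_1$ as in the lemma, with middle object $B_1$.
Then $H_If_1$ and $H_Ib$ induce morphisms $M\to H_IB_1\to M$ whose composite is the identity.
\end{proof}

\section{Relation to $t$-structures}
In Subsections~5.1--5.4, $I$ is a connective saturated ideal, except where the converse in Theorem~\ref{thm_t} is discussed.
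We put $I_n=I[-n]=\Ann(H_I\circ[n])$. By Proposition~\ref{prop_op}, we have $I_m\prec I_n$ for all $m<n$.

\subsection{Extended hearts}
For a finite interval $w=[a,b]$, we put
\[
L_w=I_aI_{a+1}\cdots I_b,\qquad w^+=[a-1,b].
\]
The ideal $L_w$ is saturated by Lemma~\ref{lem_prod}, and $L_w[1]=L_{[a-1,b-1]}$.

\begin{lemma}\label{lem_L}
$L_w$ is idempotent, and $L_w[1]\,L_w=L_{w^+}$.
\end{lemma}
\begin{proof}
For $m\leq n$, Lemma~\ref{lem_fact} gives $I_nI_m=I_m\cap I_n$.
So $I_n^2=I_n$, and $I_mI_n\subseteq I_nI_m$.
Hence a product of the ideals $I_n$ with $n\in w$, in which each of them occurs, contains $L_w$, whatever the order and the multiplicities.
This gives $L_w\subseteq L_w^2$ and $L_{w^+}\subseteq L_w[1]L_w$.
The opposite inclusions follow by omitting factors.
\end{proof}

We can therefore apply Section~2 to $L_w$.
We denote the resulting localization by $Q_w\colon\C\to(\D_w,\tE_w)$.
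By Lemma~\ref{lem_L}, the functor $G$ of Section~2 is $Q_{w^+}$.

For $w\subseteq w'$, the Serre quotient $\A_{L_{w'}}\to\A_{L_w}$ restricts to a functor $T_w\colon\D_{w'}\to\D_w$ with $T_wQ_{w'}=Q_w$.
The shift induces equivalences $\D_{[a,b]}\simeq\D_{[a-1,b-1]}$, compatible with these functors.
For $n\in w$, we let $H^n$ be the composite $\D_w\to\D_{[n,n]}\simeq\D_{[0,0]}=\A_I$, where the equality is Theorem~\ref{thm_ab}.
Thus $H^nQ_w=H_I\circ[n]$.

In the next two lemmas, we divide $w=[a,b]$ into nonempty intervals $u=[a,c]$ and $v=[c+1,b]$. Then $L_w=L_uL_v$.

\begin{lemma}\label{lem_zero}
If $\beta$ and $\alpha$ are composable morphisms of $\D_w$ with $T_u\beta=0$ and $T_v\alpha=0$, then $\beta\alpha=0$.
In particular, an object of $\D_w$ is zero if it is killed by $H^n$ for all $n\in w$.
\end{lemma}
\begin{proof}
We may assume that the objects involved lie in $Q_w(\C)$.
Write $\alpha\circ Q_wt=Q_wx$ and $Q_ws\circ\beta=Q_wy$ with denominators $s$ and $t$.
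Then $x\in L_v$ and $y\in L_u$. So $yx\in L_w$, and $\beta\alpha=0$.
The last assertion follows by applying this to identity morphisms and using induction on $b-a$.
\end{proof}

\begin{lemma}\label{lem_lift}
Let $\iota\colon M\to Q_wC$ be a morphism of $\D_w$ with $T_v\iota=0$.
For each $\alpha\colon Q_uC\to Q_uY$, there is $\beta\colon M\to Q_wY$ with $T_u\beta=\alpha\circ T_u\iota$.
\end{lemma}
\begin{proof}
Write $Q_us\circ\alpha=Q_ux$, where $(s,p,h)$ is a triangle with $h\in L_{u^+}$.
Then $px\in L_u$, so $Q_w(px)\circ\iota=0$ by Lemma~\ref{lem_zero}.
Since $h\in I_{a-1}$, we have $hL_w\subseteq L_{w^+}\subseteq L_w[1]$.
By Lemma~\ref{lem_weak}, applied to $L_w$, there is $\beta$ with $Q_wx\circ\iota=Q_ws\circ\beta$.
Now apply $T_u$ and cancel the monomorphism $Q_us$.
\end{proof}

The next proposition shows that each localization embeds in the larger ones.

\begin{proposition}\label{prop_emb}
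\begin{enumerate}
\item For $u$ and $v$ as above, let $M\in\D_w$ satisfy $T_vM=0$. Then $\D_w(M,Y)\to\D_u(T_uM,T_uY)$ is bijective for all $Y$. Each object of $\D_u$ is isomorphic to $T_uM$ for such an $M$. The dual statements hold with $u$ and $v$ interchanged.
\item For $w\subseteq w'$, the functor $T_w$ restricts to an equivalence
\[
\{M\in\D_{w'}\mid H^nM=0\text{ for }n\in w'\setminus w\}\xto{\ \sim\ }\D_w .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Injectivity follows from Lemma~\ref{lem_zero} with $\alpha=1_M$.
Surjectivity follows from Lemma~\ref{lem_lift} with $\iota$ a section.
As $\D_w$ is idempotent complete, it remains to find, for $C\in\C$, an object $M$ with $T_vM=0$ and $T_uM\cong Q_uC$.

Since $\prec$ is preserved by products, we have $L_{u^+}\prec L_v$.
So there is an $L_{u^+}$-epic morphism $i\colon X\to C$ in $L_v$.
By Lemma~\ref{lem_den}, $Q_ui$ has a section $\sigma$.
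Write $i=i_1i_2$ with $i_1,i_2\in L_v$.
Lemma~\ref{lem_lift} gives $\beta$ with $T_u\beta=\sigma\circ Q_ui_1$.
The endomorphism $e=\beta\circ Q_wi_2$ of $Q_wX$ satisfies
\[
T_ue=\sigma\circ Q_ui,\qquad T_ve=0 .
\]
So $e^2-e$ is killed by $T_u$ and $T_v$, and its square is zero by Lemma~\ref{lem_zero}.
We take for $M$ the image of the idempotent $3e^2-2e^3$.

(2) By Lemma~\ref{lem_zero}, $T_vM=0$ if and only if $H^nM=0$ for all $n\in v$.
So we may apply (1) to remove the upper part of $w'$, and then its dual to remove the lower part.
\end{proof}

\begin{lemma}\label{lem_ext}
For $w=[a,b]$, we have $\E_{L_w}=I_{a-1}\cap I_b$, and
\[
\tE_w(Q_wC,Q_wA)=\{\xi\colon Q_{w^+}C\to Q_{w^+}(A[1])\mid H^{a-1}\xi=0,\ H^b\xi=0\}.
\]
\end{lemma}
\begin{proof}
If $H^{a-1}\xi=0$, then $\xi$ kills $L_w$ by Lemma~\ref{lem_zero}.
The converse holds because $I_{a-1}\prec L_w$, so that $C$ is the target of an $I_{a-1}$-epic morphism in $L_w$.
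Dually, $H^b\xi=0$ if and only if $L_w[1]$ kills $\xi$.
The first assertion is the case $\xi=Q_{w^+}h$.
\end{proof}

\subsection{A construction of $t$-structures}
Let $\hC$ be the following category.
An object is a family $X=(X_w)_w$ of objects $X_w\in\D_w$, together with isomorphisms $T_wX_{w'}\cong X_w$ for $w\subseteq w'$ satisfying the cocycle condition, such that $H^nX=0$ for $|n|\gg0$.
A morphism is a compatible family of morphisms.
The shift induces an autoequivalence $[1]$ of $\hC$ with $H^n(X[1])=H^{n+1}X$.
We define the subcategories $\hC^w$, $\hC^{\leq n}$ and $\hC^{\geq n}$ by the vanishing of the cohomology in all other degrees.
By Proposition~\ref{prop_emb}(2), we have an equivalence
\begin{equation}\label{eq_heart}
\hC^w\xto{\ \sim\ }\D_w,\qquad X\mapsto X_w .
\end{equation}

\begin{theorem}\label{thm_t}
The category $\hC$ is triangulated, and $(\hC^{\leq0},\hC^{\geq0})$ is a bounded $t$-structure with heart $\A_I$ and cohomology functors $H^n$.
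Under \eqref{eq_heart}, the truncation $\tau_w\colon\hC\to\hC^w$ corresponds to $X\mapsto X_w$.
If $I$ is bounded, then $\hQ X=(Q_wX)_w$ defines a triangle functor $\hQ\colon\C\to\hC$.

Conversely, any saturated ideal satisfying condition \textup{(ii)} of Theorem~\ref{A} is connective.
\end{theorem}
\begin{proof}
\emph{Step 1. Extension groups.}
Let $X,Z\in\hC^w$. We claim that, naturally in $X$ and $Z$,
\begin{equation}\label{eq_E}
\tE_w(Z_w,X_w)\cong\hC(Z,X[1]).
\end{equation}
Both $Z$ and $X[1]$ lie in $\hC^{w^+}$. So the right-hand side is $\D_{w^+}(Z_{w^+},X[1]_{w^+})$.
Present these two objects as the images of idempotents $e$ on $Q_{w^+}C$ and $e'$ on $Q_{w^+}(A[1])$.
Then $H^{a-1}e=0$ and $H^be'=0$.

By \eqref{eq_act} and Lemma~\ref{lem_frac}, we have $(T_w\gamma)^*\xi=\xi\circ\gamma$ for each morphism $\gamma$ between objects of $Q_{w^+}(\C)$. The same holds for the action on the other side.
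So the left-hand side of \eqref{eq_E} is $e'\,\tE_w(Q_wC,Q_wA)\,e$.
By Lemma~\ref{lem_ext}, this consists of all morphisms of the form $e'\xi e$.
This proves the claim, including naturality.

Using \eqref{eq_heart} and \eqref{eq_E}, we transport the structure of $\D_w$ to an extriangulated structure on $\hC^w$ with bifunctor $\hC(-,-[1])$.
We call its distinguished candidates \emph{$w$-triangles}.

\emph{Step 2. Compatibility.}
Let $w=[a,b]\subseteq w'$, and let $\langle X\to Y\to Z,\xi\rangle$ be a $w'$-triangle with $X,Z\in\hC^w$. We show that it is a $w$-triangle.

For $n\in w'$, the sequence $H^nX\to H^nY\to H^nZ$ is exact, since it is a direct summand of an exact sequence coming from a triangle of $\C$. Hence $Y\in\hC^w$.
Consider the elements of $\tE_{w'}$ which are killed by $H^{a-1}$ and $H^b$.
Apply \eqref{eq_act} with denominators for $L_{w'}$, which are also denominators for $L_w$.
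It shows that these elements form a subfunctor $\mathbb F$, and that $T_{w^+}$ induces a natural transformation
\[
\mathbb F\to\tE_w(T_w-,T_w-).
\]
This transformation is compatible with $\mu$ and with \eqref{eq_E}.

Now $\xi$ lies in $\mathbb F$, because $H^{a-1}Z=0$ and $H^b(X[1])=0$.
By \eqref{eq_zero}, our candidate is a direct summand of $Q_{w'}\Delta$ for a triangle $\Delta=(f,g,h)$ with $\mu(h)\cong\xi\oplus0$.
So $\mu(h)$ lies in $\mathbb F$, that is, $h\in I_{a-1}\cap I_b=\E_{L_w}$.
Applying $T_w$ exhibits the candidate as a direct summand of $Q_w\Delta$, as required.

By the uniqueness of realizations, each $w$-triangle is in turn a $w'$-triangle.
Each axiom of an extriangulated category involves only finitely many objects.
So the union $\hC$ is extriangulated with bifunctor $\hC(-,-[1])$, and hence it is triangulated.
We have also seen that the functors $H^n$ are cohomological.

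\emph{Step 3. The $t$-structure.}
Lemma~\ref{lem_zero} gives $\hC(\hC^{\leq0},\hC^{\geq1})=0$.
Let $X\in\hC^w$, where $w$ contains $c$ and $c+1$, and divide $w$ into $u$ and $v$ as before.
Proposition~\ref{prop_emb}(1) gives $M\in\hC^{u}$ and $\varepsilon\colon M\to X$ such that $\varepsilon_u$ is invertible.
By the long exact sequence, the cone of $\varepsilon$ lies in $\hC^{\geq c+1}$.
So we have a bounded $t$-structure, and $\varepsilon$ is the morphism $\tau_{\leq c}X\to X$.
The heart is $\D_{[0,0]}=\A_I$.

This construction and its dual show that $X\mapsto X_{[a,b]}$ inverts $\tau_{\leq b}X\to X$ and $X\to\tau_{\geq a}X$.
This gives the description of $\tau_w$, and in particular that of the cohomology functors.

Suppose that $I$ is bounded. Then $\hQ$ takes values in $\hC$ and commutes with the shift.
A triangle $(f,g,h)$ of $\C$ satisfies $h\in I_{a-1}\cap I_b$ for all large $w$, so its image is a $w$-triangle.

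\emph{Step 4. The converse.}
Assume (ii), and let $n\geq1$ and $w=[-n,0]$.
Apply Definition~\ref{def_quot} to $\tau_{\leq-n}Q_wC\to Q_wC$.
We obtain $i\colon X\to C$ such that $H_I(i)=0$ and $H_I(i[-n])$ is epic.
Thus $I[n]\prec I$, and Proposition~\ref{prop_op} applies.
\end{proof}

From now on we identify $\D_w$ with $\hC^w$. For bounded $I$, this gives $Q_w=\tau_w\hQ$.

\subsection{Universality}
Let $\T$ be a triangulated category with a bounded $t$-structure.
The saturated ideal $I'=\Ann H^0$ is bounded, and the truncation triangles show that it is connective.
We write $L'_w$ and $\widehat{\T}$ for the associated ideals and the associated category.
The first assertion below is the usual ghost lemma; compare \cite{Chr}.

\begin{lemma}\label{lem_self}
We have $L'_{[a,b]}(\T^{\leq b},\T^{\geq a})=0$, and $\hQ\colon\T\to\widehat{\T}$ is a $t$-exact equivalence.
\end{lemma}
\begin{proof}
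A morphism which has its source in $\T^{\leq n}$ and is killed by $H^n$ factors through $\T^{\leq n-1}$.
Applying this for $n=b,b-1,\dots,a$ gives the first assertion.

The functor $\hQ$ is clearly $t$-exact. So it suffices to show that $Q_w\colon\T^w\to\widehat{\T}^w$ is an equivalence for each $w=[a,b]$.
It is faithful by the first assertion.
Let $X,Y\in\T^w$ and $\alpha\colon Q_wX\to Q_wY$.
Write $\alpha\circ Q_wt=Q_wv$, where $t\colon X'\to X$ is $L'_{w^+}$-epic.
The morphism $\tau_{\leq b}X'\to X'$ is inverted by $Q_{w^+}$, so we may assume $X'\in\T^{\leq b}$.
Both $t$ and $v$ factor through $X'\to\tau_{\geq a}X'$, which is inverted by $Q_w$. So we may even assume $X'\in\T^w$.

The cone of $t$ then lies in $\T^{\geq a-1}$.
The morphism from $X$ to this cone lies in $L'_{w^+}$, so it is zero.
Thus $t$ has a section $s$, and $\alpha=Q_w(vs)$.
Finally, each object of $\widehat{\T}^w$ is a direct summand of some $Q_wX\cong Q_w\tau_wX$, and $\T$ is idempotent complete by \cite{LC}.
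\end{proof}

\begin{theorem}\label{thm_univ}
Let $I$ be bounded and connective.
Composition with $\hQ$ is an equivalence from the category of $t$-exact triangle functors $\hC\to\T$ to the category of triangle functors $F\colon\C\to\T$ such that $H^0\circ F$ annihilates $I$.
\end{theorem}
\begin{proof}
Let $F$ be as in the statement. Then $F(I)\subseteq I'$, and hence $F(L_w)\subseteq L'_w$.
So $F$ induces exact functors $\A_{L_w}\to\A_{L'_w}$, which are compatible with the functors $T_w$ and with the shift.
They give a $t$-exact functor $\widehat F\colon\hC\to\widehat{\T}$ with $\widehat F\hQ\cong\hQ F$.
By Lemma~\ref{lem_ext} and \eqref{eq_act}, they also induce natural transformations between the bifunctors $\tE_w$, compatible with $\mu$ and with \eqref{eq_E}.
Thus $\widehat F$ preserves direct summands of images of triangles, so it is a triangle functor.
Lemma~\ref{lem_self} now proves essential surjectivity.

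Let $\Phi,\Phi'\colon\hC\to\T$ be $t$-exact, and let $\eta\colon\Phi\hQ\to\Phi'\hQ$ be a morphism of triangle functors.
Its truncation $\Phi Q_w\to\Phi'Q_w$ extends uniquely to $\hC^w$, since $Q_w$ is a quotient functor.
Any natural transformation between $t$-exact functors commutes with truncation.
By uniqueness, these extensions are therefore compatible with one another and with the shift.
They form the unique extension of $\eta$ to $\hC$.
\end{proof}

\subsection{Strongly generated categories}
Let $P\in\C$, and let $\G$ consist of the finite direct sums of shifts of $P$.
Recall that $P$ is a \emph{strong generator} if, for some $N$, each object of $\C$ is a direct summand of an object of the $N$-fold product $\G^{*N}=\G*\cdots*\G$.

\begin{theorem}\label{thm_strong}
Let $P$ be a strong generator with $\C(P,P[n])=0$ for $n\ll0$, and let $I$ be bounded and connective.
Then $\hQ$ is a cohomological quotient functor with annihilator $\bigcap_wL_w$.
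If $\C$ is idempotent complete, then the bounded $t$-structures on $\C$ correspond bijectively to the bounded connective saturated ideals with $\bigcap_wL_w=0$.
\end{theorem}
\begin{proof}
Choose $d\geq0$ such that $\hQ P\in\hC^{[-d,d]}$ and $\C(P,P[n])=0$ for $n\leq-d$. Put $r=N(d+1)$.

\emph{Step 1. Cutting an object.}
Let $X\in P_1*\cdots*P_N$ with $P_i\in\G$, and let $c\in\mathbb Z$.
Write $P_i=P'_i\oplus P''_i$, where $P'_i$ collects the summands $P[-n]$ with $n\leq c-i(d+1)$.
For $i<j$, we have $\C(P'_j,P''_i[1])=0$, and so $P''_i*P'_j\subseteq P'_j*P''_i$.
By the associativity of $*$, there is a triangle $X'\to X\to X''\to X'[1]$ with
\[
X'\in P'_1*\cdots*P'_N,\qquad X''\in P''_1*\cdots*P''_N .
\]
We call it the \emph{cut at $c$}.
The object $X'$ involves only shifts $P[-n]$ with $n\leq c$, and $X''$ involves only those with $n>c-r$.

\emph{Step 2. $\hQ$ is a quotient functor.}
Let $\alpha\colon M\to\hQ Y$ be given.
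Choose $m$ such that $M,\hQ Y\in\hC^{[-m,m]}$ and $\C(P[-n],Y)=0$ for $n\leq-m$.
Put $c=m+r+d+2$, $l=c+r+d$ and $w=[-l,l]$.
Since $Q_w$ is a quotient functor, there are $v_0\colon X_0\to Y$ and a retraction $\pi_0\colon Q_wX_0\to M$ with $\alpha\pi_0=Q_wv_0$.
After adding a direct summand, we may assume $X_0\in\G^{*N}$.

Let $x\colon X_1\to X_0$ be the first morphism of the cut at $c$.
Then $H^n\hQ x$ is invertible for $n\leq m$.
So a section of $\pi_0$ factors through $Q_wx$, and $\pi_1=\pi_0\circ Q_wx$ is a retraction.

Let $X'_1\to X_1\xto{p}X$ be the cut of $X_1$ at $-c$.
The object $X$ involves only shifts $P[-n]$ with $-c-r<n\leq c$. So $\hQ X\in\hC^w$, and $Q_wX=\hQ X$.
As $\C(X'_1,Y)=0$, we have $v_0x=vp$ for some $v\colon X\to Y$.
Moreover, $H^nQ_wp$ is invertible for $n\geq-m$.
Hence composition with $Q_wp$ is bijective on morphisms to objects of $\hC^{\geq-m}$.
It follows that $\pi_1=\pi\circ Q_wp$ for some $\pi\colon\hQ X\to M$, and that $\alpha\pi=\hQ v$.
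The morphism $\pi$ is a retraction, because $\pi_1$ is one.

\emph{Step 3. The bijection.}
By construction, $\Ann\hQ=\bigcap_wL_w$. Suppose that this ideal is zero.
If $(k,t,h)$ is a triangle and $\hQ t$ is a retraction, then $\hQ h=0$. So $h=0$, and $t$ is a retraction.
By Step~2, $\hQ$ is therefore fully faithful. It is an equivalence when $\C$ is idempotent complete.
We obtain a bounded $t$-structure on $\C$ with $\Ann H^0=I$.

Conversely, Lemma~\ref{lem_self} shows that the ideal of a bounded $t$-structure satisfies $\bigcap_wL_w=0$.
It determines the $t$-structure, since $H^nX=0$ if and only if $1_X\in I_n$.
\end{proof}

\subsection{Examples}
We first record the criterion for Ogawa's localizations.

\begin{corollary}
Let $\N\subseteq\C$ be closed under extensions and direct summands.
Then $[\N]$ is connective if and only if $\add(\N*\N[n])=\C$ for all $n\geq1$.
In this case, the idempotent completion of Ogawa's localization $\widetilde{\C}_\N$ is the heart of $\hC$.
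\end{corollary}
\begin{proof}
If $[\N][n]\prec[\N]$, then Remark~\ref{rem_N} with $\varphi=1_C$ shows that each $C$ is a direct summand of an object of $\N*\N[n]$.
Conversely, let $N\to B\to N'[n]\to N[1]$ be a triangle with $N,N'\in\N$, and let $B\to C$ be a retraction.
Then $N\to C$ is an $[\N][n]$-epic morphism in $[\N]$.
Now use Proposition~\ref{prop_op} and Theorem~\ref{thm_t}.
\end{proof}

\begin{example}\label{ex_Nori}
Let $\C$ be linear over a field $k$, let $H$ be a $k$-linear cohomological functor to finite-dimensional vector spaces, and put $I=\Ann H$.
Then $I$ is connective if and only if there is no nonzero natural transformation $H\to H\circ[n]$ with $n>0$.

For the nontrivial direction, suppose that $I[n]\prec I$ fails at an object $C$.
Then $\Ker Hj\neq0$ for each $j\in I[n]$ with source $C$.
These subspaces of $HC$ are closed under finite intersections, so they have a common nonzero element.
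It defines a nonzero morphism to $H$ from $M=\C(C,-)/I[n](C,-)$.
A basis of $H(C[-n])$ embeds $M$ in a finite power of $H\circ[-n]$.
The functor $H$ is injective among $k$-linear functors, being the dual of a cohomological, hence flat, functor.
So the morphism extends, and we obtain a nonzero $H\circ[-n]\to H$.
\end{example}

\begin{example}
Let $R$ be a right coherent ring, $\C$ its category of perfect complexes, and $I=\Ann H^0$.
For $n\geq1$ and $C\in\C$, generators of $H^{-n}C$ give an $I[n]$-epic morphism $R^m[n]\to C$ in $I$.
So $I$ is connective, and it is clearly bounded.

If $0\in w$, then $L_w(R,-)=0$, and each right denominator with target $R$ splits.
It follows that $\A_I=\mod R$ and $\hC(\hQ R,-)\cong H^0$.
By d\'evissage, $\hQ$ is fully faithful, and the functor $\hC\to\mathsf{D}^b(\mod R)$ of Theorem~\ref{thm_univ} is bijective on morphisms with source in $\hQ(\C)$.
By successively killing the top cohomology, we see that each object of $\hC$ receives a morphism from $\hQ(\C)$ whose cone lies in $\hC^{\leq-l}$, for any $l$.
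Hence this functor is fully faithful. It is an equivalence, because its image contains the heart.
An Artin algebra of infinite global dimension thus shows that strong generation cannot be omitted in Theorem~\ref{thm_strong}.
\end{example}

\begin{example}
Let $V$ be a valuation domain with maximal ideal $\mathfrak m=\mathfrak m^2\neq0$ and residue field $k$, as in Keller's counterexample to the smashing conjecture \cite{Kel}.
Let $\C$ be its category of perfect complexes, and let $I$ be the annihilator of $H^0(k\otimes^{\mathbf L}_V-)$.
Each object of $\C$ is a direct sum of shifts of $V$ and of modules $V/(x)$ with $0\neq x\in\mathfrak m$. So $V$ is a strong generator.

We verify $I[n]\prec I$ on these summands.
A zero morphism or an identity suffices, except for $n=1$ and $C=V/(x)$.
In that case we write $x=yz$ with $y,z\in\mathfrak m$ and use $z\colon V/(y)\to V/(x)$.
Thus $I$ is bounded and connective.

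The functor $\hQ$ kills no nonzero object, but it kills $z\cdot1_V$ for each $z\in\mathfrak m$.
So the quotient in Theorem~\ref{thm_strong} need not be a Verdier quotient, even up to direct summands.
For $z\neq0$, the morphism $z\cdot 1_V$ does not factor through an object killed by $H_I$.
Hence $I$ is not of the form $[\N]$, and the localizations of Section~2 are needed in this example.
\end{example}

\end{document}
```

**References**

- [AN] N. Abe, H. Nakaoka, *General heart construction on a triangulated category (II): Associated homological functor*. Appl. Categ. Structures 20 (2012), 161–174.
- [BS] P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*. J. Algebra 236 (2001), 819–834.
- [BVP] L. Barbieri-Viale, M. Prest, *Definable categories and T-motives*. arXiv:1604.00153.
- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*. Astérisque 100 (1982).
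- [BM] A. B. Buan, B. R. Marsh, *From triangulated categories to module categories via localization II: calculus of fractions*. J. Lond. Math. Soc. (2) 86 (2012), 152–170.
- [Chr] J. D. Christensen, *Ideals in triangulated categories: phantoms, ghosts and skeleta*. Adv. Math. 136 (1998), 284–339.
- [HLN] M. Herschend, Y. Liu, H. Nakaoka, *n-exangulated categories (I): Definitions and fundamental properties*. J. Algebra 570 (2021), 531–586.
- [Kel] B. Keller, *A remark on the generalized smashing conjecture*. Manuscripta Math. 84 (1994), 193–198.
- [KMS] C. Klapproth, D. Msapato, A. Shah, *Idempotent completions of n-exangulated categories*. Appl. Categ. Structures 32 (2024).
- [KZ] S. Koenig, B. Zhu, *From triangulated categories to abelian categories: cluster tilting in a general framework*. Math. Z. 258 (2008), 143–160.
- [Kra1] H. Krause, *Cohomological quotients and smashing localizations*. Amer. J. Math. 127 (2005), 1191–1246.
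- [Kra2] H. Krause, *Completing perfect complexes*, with appendices by T. Barthel and B. Keller. Math. Z. 296 (2020), 1387–1427.
- [LC] J. Le, X.-W. Chen, *Karoubianness of a triangulated category*. J. Algebra 310 (2007), 452–457.
- [MNO] N. Mochizuki, H. Nakaoka, Y. Ogawa, *Extended heart construction (I): the heart of n-cotorsion pairs on triangulated categories*. arXiv:2608.03212.
- [Nak] H. Nakaoka, *General heart construction on a triangulated category (I): Unifying t-structures and cluster tilting subcategories*. Appl. Categ. Structures 19 (2011), 879–899.
- [NOS] H. Nakaoka, Y. Ogawa, A. Sakai, *Localization of extriangulated categories*. J. Algebra 611 (2022), 341–398.
- [NP] H. Nakaoka, Y. Palu, *Extriangulated categories, Hovey twin cotorsion pairs and model structures*. Cah. Topol. Géom. Différ. Catég. 60 (2019), 117–193.
- [Nee] A. Neeman, *The categories $\mathcal T^c$ and $\mathcal T^b_c$ determine each other*. arXiv:1806.06471.
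- [Oga] Y. Ogawa, *Localization of triangulated categories with respect to extension-closed subcategories*. Algebr. Represent. Theory 27 (2024), 1603–1640.
- [Pri] J. P. Pridham, *Tannaka duality for enhanced triangulated categories II: t-structures and homotopy types*. Preprint.
- [Rou] R. Rouquier, *Dimensions of triangulated categories*. J. K-Theory 1 (2008), 193–256.
- [SS] M. Saorín, J. Šťovíček, *t-Structures with Grothendieck hearts via functor categories*. arXiv:2003.01401.
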